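# Sojourn probabilities in tubes from the Onsager–Machlup to the Freidlin–Wentzell regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that an Itô process stays within a distance $R$ of a smooth path is usually studied either for small $R$ at fixed noise strength $\theta$, or for small $\theta$ at fixed $R$. We prove a single formula that covers both limits and all regimes between them. It holds in any dimension, for a state-dependent full-rank diffusion tensor, and for Euclidean tubes. Its Lagrangian contains the ground-state energy of a Stark Hamiltonian whose field is the Euler–Lagrange residual of the path. The error in the logarithm of the probability is $O(R+R^{3/2}/\theta)$, uniformly in $\theta\le1$. For $R\lesssim\theta^{2/3}$ we also obtain the prefactor and an expansion to all orders. At fixed noise this proves the small-radius expansion of Kappler, Cates and Adhikari, and gives its order-$R^0$ Lagrangian in every dimension. At weak noise we find that the ranking of paths changes at $R\sim\theta$, that the order-$R^0$ Lagrangian fails at $R\sim\theta^{3/4}$, and that a radius-independent Airy term emerges for $R\gg\theta^{2/3}$.

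## I. Introduction

Langevin dynamics assigns probability zero to any single trajectory. What can be observed is the sojourn probability $P_R^\varphi$, the probability of remaining within a distance $R$ of a reference path $\varphi$. For additive noise, ratios of sojourn probabilities are described as $R\to0$ by the Onsager–Machlup (OM) action [1,2]. Finite-radius corrections are known [3], and the limit has been tested experimentally [4].

For multiplicative noise the result depends on the geometry of the tube. Rigorous work has used the metric induced by the diffusion tensor [5,6]. A recent result of this kind, by Huang, Zhang and Zimmer [7], includes a class of degenerate diffusions and has relative error $O(R)$. Kappler, Cates and Adhikari [8] instead considered Euclidean tubes, which can be measured without knowing the diffusivity [9]. They derived a formal power series in $R$ for the rate of exit from the tube, and evaluated it in one dimension.

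All of these results hold the noise strength $\theta$ fixed. Freidlin–Wentzell (FW) theory [10] takes $\theta\to0$ first, and the two limits disagree. The first favors paths of low diffusivity, whatever the drift, while the second favors paths of low FW action. Reference [8] poses the crossover between the two theories as an open problem, along with an explicit Lagrangian for $N\ge2$ dimensions.

Joint limits have been studied for one-dimensional processes with state-independent noise. They arise in the functional law of the iterated logarithm [11] and for Brownian motion near a curved wall [12]. The closest result is Mallein's estimate for a time-inhomogeneous random walk in a strip [13]. In our notation it treats $R\asymp\theta^{2/3}$, identifies a one-dimensional Stark eigenvalue, and determines $\ln P_R^\varphi$ up to $o(\theta^{-1/3})$. Finer estimates for related Airy-type equations appear in Ref. [14].

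Here we solve both problems of Ref. [8]. We allow any dimension, drift and full-rank multiplicative noise, and impose no relation between $R$ and $\theta$. On the scale $R\asymp\theta^{2/3}$, our error in $\ln P_R^\varphi$ is $O(\theta^{1/3})$ and can be reduced to any power of $\theta$.

Section II states the general result and derives its consequences for exit rates, for the ranking of paths, and for irreversibility. Section III gives closed forms for isotropic diffusivity, and Sect. IV concludes. The two theorems are proved in the appendices.

## II. $N$-dimensional theory

### A. Tubes and their scales

In dimensionless units, consider the Itô equation

$$
dX_t=a(X_t,t)\,dt+\sqrt{2\theta}\,D(X_t,t)^{1/2}\,dW_t,\qquad 0<\theta\le1 .\tag{1}
$$

The diffusion tensor of Ref. [8] is thus $\theta D$. We fix a smooth path $\varphi:[0,t_f]\to\mathbb R^N$. On a closed neighborhood of its graph we assume that $a$ and $D$ are smooth and that $D$ is symmetric and positive definite.

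The constants $c,C$ and $R_0\le1$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $R$ and $\theta$. They depend only on $N$, $t_f$, the neighborhood, the ellipticity of $D$, and bounds on finitely many derivatives of $a,D,\varphi$. The drift may therefore depend on $\theta$, as it does for other stochastic conventions.

Let $B$ be the open unit ball, $d_B(y)=1-|y|$, and $Y_t=(X_t-\varphi(t))/R$. We write $G(y,y')$ for the density at $Y_{t_f}=y'$ of those trajectories that start at $Y_0=y$ and never leave $B$. For a start at the tube center, $P_R^\varphi=\int_BG(0,y')\,dy'$. Norms and inner products of functions are those of $L^2(B)$.

The relevant combinations of $R$ and $\theta$ are

$$
\delta=\frac{R^2}{\theta},\qquad \kappa=\frac R\theta,\qquad h=\frac{R^3}{\theta^2},\qquad \rho=\max(1,\sqrt h).\tag{2}
$$

Here $\delta$ is the time needed to diffuse across the tube. We often use the identity $\delta^2=hR$.

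### B. A Lagrangian valid at every noise strength

Evaluating all coefficients at $(\varphi(t),t)$ and summing over repeated indices, define

$$
\begin{aligned}
p&=\tfrac12D^{-1}(\dot\varphi-a), & L&=p\cdot Dp,\\
F_i&=\dot p_i+p\cdot\partial_ia+p\cdot(\partial_iD)p, & \Gamma&=\tfrac12\partial_ia_i+p_j\partial_iD_{ij}.
\end{aligned}\tag{3}
$$

Then $S=\int_0^{t_f}L\,dt$ is the FW action, $p$ is its momentum, and $F=\frac{d}{dt}\partial_{\dot\varphi}L-\partial_\varphi L$ is its Euler–Lagrange residual. For free diffusion with $D=\mathbb 1$, for example, $F=\ddot\varphi/2$.

For a constant matrix $D$ and a vector $g$, let $\Lambda(D,g)$ be the lowest eigenvalue of the confined Stark problem

$$
(-D:\nabla^2-g\cdot y)\,\psi=\Lambda\psi\ \text{ in }B,\qquad \psi|_{\partial B}=0,\tag{4}
$$

where $D:\nabla^2=D_{ij}\partial_i\partial_j$. We write $\psi_t$ for the positive normalized ground state with $D=D(\varphi(t),t)$ and $g=hF(t)$. At $g=0$ the eigenvalue is the function $f(D)$ of Ref. [8], and we call the ground state $\omega$.

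Finally, put $T_1=y_k(\partial_kD):\nabla^2$ and $T_2=\frac12y_ky_l(\partial_k\partial_lD):\nabla^2$, and define

$$
Q=-\langle\omega,\,T_2\omega+T_1\omega_1\rangle,\qquad (-D:\nabla^2-f)\,\omega_1=T_1\omega .\tag{5}
$$

Here $\omega_1$ is the unique odd solution that vanishes on $\partial B$. It exists because $\omega$ is even and $T_1\omega$ is odd. The scalar $Q$ depends only on $D$ and its first two spatial derivatives.

**Theorem 1.** *Define the tubular Lagrangian*

$$
\mathcal L=\frac L\theta+\frac{\theta}{R^2}\,\Lambda\!\left(D,\frac{R^3}{\theta^2}F\right)+\Gamma+\theta Q,\tag{6}
$$

*and define the error $\mathcal E$ by*

$$
G(y,y')=\psi_0(y)\,\psi_{t_f}(y')\exp\!\left[\kappa\,p(0)\cdot y-\kappa\,p(t_f)\cdot y'-\int_0^{t_f}\mathcal L\,dt+\mathcal E\right].\tag{7}
$$

*For all $0<\theta\le1$, $0<R\le R_0$ and $y,y'\in B$,*

$$
|\mathcal E|\le C\,(R+R^{3/2}/\theta).\tag{8}
$$

*If moreover $h\le h_0$ for a fixed $h_0$, then, with $C$ and $R_0$ depending on $h_0$,*

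$$
|\mathcal E|\le C\,(R+R^2/\theta).\tag{9}
$$

The residual $F$ may vanish on any set of times. Since the bounds are uniform in $y$ and $y'$, they can be integrated against any initial distribution and over any final set. In particular,

$$
P_R^\varphi=\psi_0(0)\,Z\,e^{-\int_0^{t_f}\mathcal L\,dt+\mathcal E},\qquad Z=\int_B\psi_{t_f}(y)\,e^{-\kappa p(t_f)\cdot y}\,dy,\tag{10}
$$

where $\mathcal E$ again obeys Eqs. (8) and (9). For $h\le h_0$ we have $R^2/\theta\le\sqrt{h_0R}$, so the relative error in Eq. (10) vanishes as $R\to0$, uniformly in $\theta$.

A time-dependent radius $Rr(t)$, with $r$ smooth and positive, is also covered. The process $(X-\varphi)/r$ has the form (1), with $(D,p,F,\Gamma)$ replaced by $(D/r^2,\,rp,\,rF,\,\Gamma-N\dot r/2r)$ and with the same $L$ and $Q$. One therefore replaces $R$ by $Rr(t)$ in Eqs. (6) and (7), and adds $-N\dot r/2r$ to $\mathcal L$.

### C. Reduction to a Stark problem

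Let $H(x)=a(x,t)\cdot p+p\cdot D(x,t)p$, with $p=p(t)$. In the backward Kolmogorov equation for $Y$, write the solution as

$$
\exp\Big[\kappa\,p(t)\cdot y-\theta^{-1}\int_t^{t_f}L\,dt'\Big]\,v(t,y).
$$

This replaces the drift relative to the tube by $a+2Dp-\dot\varphi$, which vanishes at the center. It also adds the potential $\theta^{-1}[R\dot p\cdot y+H(\varphi+Ry)-H(\varphi)]$, whose linear part is $\kappa F\cdot y$. Hence, exactly,

$$
G(y,y')=e^{-S/\theta+\kappa p(0)\cdot y-\kappa p(t_f)\cdot y'}\,K(0,y;t_f,y'),\tag{11}
$$

where $K$ is the Dirichlet kernel of

$$
\delta\,\partial_tv+\mathcal A_tv=0,\qquad \mathcal A_t=D(\varphi+Ry,t):\nabla^2+\delta\,b\cdot\nabla+hF\cdot y+\delta^2q .\tag{12}
$$

The coefficients

$$
b=\frac{(a+2Dp)|_{\varphi+Ry}-\dot\varphi}{R},\qquad q=\frac{H(\varphi+Ry)-H(\varphi)-Ry\cdot\nabla H(\varphi)}{R^2}
$$

are Taylor remainders. They are smooth and bounded in $(t,y,R)$, including at $R=0$.

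At fixed noise, $hF\cdot y$ is a perturbation of order $R^3$. At weak noise it can be arbitrarily large, so we keep it in the unperturbed operator. For bounded $h$ this leads to a complete expansion.

**Theorem 2.** *Fix $h_0$ and $n\ge2$, and let $\epsilon=R+\delta$. The recursion (B1) and its adjoint define functions $U(t,y)$, $U^\dagger(t,y)$ and $\mu(t)$. These are polynomials of degree at most $n$ in $(R,\delta)$, with coefficients smooth in $(t,y,h)$. For $h\le h_0$ and $R\le R_0$, uniformly in $y,y'\in B$,*

$$
K(0,y;t_f,y')=\frac{U(0,y)\,U^\dagger(t_f,y')}{\langle U,U^\dagger\rangle_{t_f}}\exp\!\left[-\frac1\delta\int_0^{t_f}\mu\,dt+O(\epsilon^{n-1})\right].\tag{13}
$$

*The constants depend on $h_0$ and $n$.*

Appendix B proves Theorem 2 and Eq. (9). For $h\le1$, Eq. (9) implies Eq. (8). The case $h\ge1$ is not perturbative and is treated in Apps. C and D.

### D. Exit rate at fixed noise

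Fix $\theta$, and let the final time $t$ range over a compact interval of positive times. Theorem 2 expands $\ln P_R^\varphi(t)$ to arbitrary order in $R$.

This expansion may be differentiated in $t$. Parabolic regularity on the time scale $\delta$, together with Eq. (7), gives $\partial_t^2\ln P_R^\varphi=O(R^{-4})$. Any remainder $r$ obeys $\|r'\|\le C(\|r\|+\|r\|^{1/2}\|r''\|^{1/2})$ in the supremum norm, and $n$ is arbitrary. Odd powers of $R$ are absent because Eqs. (11) and (12) are invariant under $(R,y)\to(-R,-y)$.

The exit rate $\alpha_R^\varphi=-\partial_t\ln P_R^\varphi$ therefore has a complete asymptotic expansion in even powers of $R$, beginning with

$$
\alpha_R^\varphi=\frac{\theta f(D)}{R^2}+\frac L\theta+\Gamma+\theta Q-\frac{d}{dt}\ln\int_B\omega\,dy+O(R^2).\tag{14}
$$

For smooth paths this proves the main expansion of Ref. [8]. It also expresses the order-$R^0$ term through the drift, the diffusion tensor and the static problems (4) and (5), in every dimension.

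### E. Crossover to Freidlin–Wentzell theory

We now let $R$ and $\theta$ tend to zero together. Lemma 1 in App. A gives $\psi_t=d_B\,e^{O(\rho)}$, so that

$$
\ln\psi_0(0)=O(\rho),\qquad \ln Z=\kappa|p(t_f)|+O\big(\rho+\ln(1+\kappa)\big).
$$

*Regime 1: $R\sim\theta$.* Using $|\Lambda(D,g)-f(D)|\le|g|$ and $\rho\le1+\kappa$ in Eq. (10), we obtain

$$
-\theta\ln P_R^\varphi=S+\Big(\frac\theta R\Big)^2\int_0^{t_f}f(D)\,dt+O(R+\theta).\tag{15}
$$

This describes the crossover anticipated in Ref. [8]. Suppose that one path has FW action lower than another by $\Delta S>0$, but a value of $\int f\,dt$ higher by $\Delta f>0$. As $\theta\to0$, the two exchange rank at $R/\theta=(\Delta f/\Delta S)^{1/2}$. The crossover thus occurs in tubes much narrower than the typical fluctuation $\sqrt\theta$.

*Regime 2: $R\sim\theta^{3/4}$.* The function $\Lambda$ is even in $g$, and its Hessian in $g$ is negative definite by second-order perturbation theory. Hence for $h\le h_0$,

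$$
\frac{\theta}{R^2}\int_0^{t_f}\big[f(D)-\Lambda(D,hF)\big]dt\;\asymp\;\frac{R^4}{\theta^3}\int_0^{t_f}|F|^2dt.\tag{16}
$$

Truncating $\mathcal L$ at order $R^0$ means replacing $\Lambda$ by $f$. Suppose $F\not\equiv0$, and keep the endpoint factors in Eq. (10). In this range of $h$, the truncation has vanishing relative error *if and only if* $R\ll\theta^{3/4}$. The responsible term is of order $R^4$, beyond those calculated in Ref. [8].

*Regime 3: $R\gtrsim\theta^{2/3}$.* In a strong field the ground state concentrates at the wall of the tube. Appendix C shows that

$$
\Lambda(D,g)=-|g|+z_1(g\cdot Dg)^{1/3}+O(1+|g|^{1/2}),\tag{17}
$$

where $-z_1\approx-2.338$ is the first zero of the Airy function. For the Laplacian in the plane, a finer expansion is known [15]. Equations (8), (10) and (17) give, for all $h\ge1$,

$$
\begin{aligned}
-\ln P_R^\varphi={}&\frac1\theta\left[S-R\Big(|p(t_f)|+\int_0^{t_f}|F|\,dt\Big)\right]
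+\frac{z_1}{\theta^{1/3}}\int_0^{t_f}(F\cdot DF)^{1/3}dt\\
&+O\big(R^{-1/2}+R^{3/2}/\theta\big).
\end{aligned}\tag{18}
$$

The bracket is the FW action, lowered by the largest first variation that fits inside the tube. Taking $\theta\to0$ and then $R\to0$ recovers FW theory. The Airy term is the entropic cost of staying close to the wall, and is independent of $R$. If $F\not\equiv0$, it dominates the error for $\theta^{2/3}\ll R\ll\theta^{4/9}$.

### F. Pathwise irreversibility

Let a bar denote the reversed path, with all explicit time dependences also reversed. Put $A=D^{-1}a$. At corresponding times, Eq. (3) gives $\bar Q=Q$ and

$$
\bar L-L=\dot\varphi\cdot A,\qquad \bar\Gamma-\Gamma=-\dot\varphi\cdot D^{-1}(\nabla\cdot D),\qquad (\bar F-F)_i=\partial_tA_i+\dot\varphi_j(\partial_jA_i-\partial_iA_j).
$$

The value at $y=0$ of the ground state of Eq. (4) is even in $g$. For $h\le h_0$ we therefore obtain

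$$
\begin{aligned}
\ln\frac{G(0,0)}{\bar G(0,0)}={}&\int_0^{t_f}\dot\varphi\cdot D^{-1}\Big(\frac a\theta-\nabla\cdot D\Big)dt\\
&+\frac\theta{R^2}\int_0^{t_f}\big[\Lambda(D,h\bar F)-\Lambda(D,hF)\big]dt+O(R+\delta+h^2).
\end{aligned}\tag{19}
$$

The first term is the entropy production in the medium [16]. The second is a finite-radius bias of size $O(R^4/\theta^3)$, which vanishes for a static gradient field $A$. Thus $R\ll\theta^{3/4}$ suffices to recover the entropy production with vanishing absolute error, in any dimension.

## III. Isotropic systems

Let $D=\mathcal D(x,t)\mathbb 1$, and let $j_N$ be the first positive zero of the Bessel function $J_{N/2-1}$. Then $f=j_N^2\mathcal D$, and $\omega$ is radial and independent of time. A standard Bessel integral [17] gives

$$
m_2\equiv\int_B|y|^2\omega^2dy=\frac13+\frac{N(N-4)}{6j_N^2}.
$$

Following the method of Dalgarno and Lewis [18], we solve the first-order perturbation equation directly. The radial equation for $\omega$ implies

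$$
\begin{aligned}
(\Delta+j_N^2)\big[(g\cdot y)\omega\big]&=2\,g\cdot\nabla\omega,\\
(\Delta+j_N^2)\big[(1-|y|^2)\,g\cdot\nabla\omega\big]&=(2N-4)\,g\cdot\nabla\omega+4j_N^2(g\cdot y)\omega .
\end{aligned}
$$

The odd Dirichlet solution of $(-\Delta-j_N^2)w_g=(g\cdot y)\omega$ is therefore

$$
w_g=\frac{(N-2)(g\cdot y)\omega-(1-|y|^2)\,g\cdot\nabla\omega}{4j_N^2}.
$$

One integration by parts gives $\langle(g\cdot y)\omega,w_g\rangle=\chi_N|g|^2$, where

$$
\chi_N=\frac{1+(N-6)m_2/N}{8j_N^2}=\frac{2N-3}{12Nj_N^2}+\frac{(N-4)(N-6)}{48j_N^4}.\tag{20}
$$

It follows that $\Lambda=j_N^2\mathcal D-\chi_N|g|^2/\mathcal D+O(|g|^4)$. For $N\le3$, Eq. (20) reproduces the known quadratic Stark shifts in an interval, a disk and a ball. For small $h$, the bias in Eq. (19) is to leading order $\chi_NR^4\theta^{-3}\int(|F|^2-|\bar F|^2)\,\mathcal D^{-1}dt$.

To evaluate $Q$, take $g=\nabla\mathcal D/\mathcal D$. Then $T_1=\mathcal D\,(g\cdot y)\Delta$ and $\omega_1=-j_N^2w_g$, so Eq. (5) becomes

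$$
\begin{aligned}
Q&=\frac{j_N^2m_2}{2N}\Delta\mathcal D-j_N^2\Big(j_N^2\chi_N+\frac{m_2}N\Big)\frac{|\nabla\mathcal D|^2}{\mathcal D}\\
&=\Big(\frac{j_N^2}{6N}+\frac{N-4}{12}\Big)\Delta\mathcal D-\Big(\frac{(2N+1)j_N^2}{12N}+\frac{(N+2)(N-4)}{48}\Big)\frac{|\nabla\mathcal D|^2}{\mathcal D}.
\end{aligned}\tag{21}
$$

For $\theta=1$, the order-$R^0$ exit rate is then

$$
\alpha^{\varphi,(0)}=\frac{|\dot\varphi-a|^2}{4\mathcal D}+\frac12\nabla\cdot a+\frac{(\dot\varphi-a)\cdot\nabla\mathcal D}{2\mathcal D}+Q .\tag{22}
$$

For $N=1$ we have $j_1=\pi/2$, and

$$
Q=\Big(\frac{\pi^2}{24}-\frac14\Big)\mathcal D''-\frac{\pi^2-3}{16}\,\frac{\mathcal D'^2}{\mathcal D}.
$$

This agrees with App. C of Ref. [8]. The main text of that work writes the result as a completed square, with a coefficient $\pi^2-1$ that should read $\pi^2+1$.

## IV. Conclusions

The Lagrangian (6) describes Euclidean tubes of small radius at every noise strength $\theta\le1$. The small-radius series and the FW action are its two limits. Between them, the sojourn probability depends on how far the reference path is from solving the Euler–Lagrange equation, through a single Stark eigenvalue.

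The results have three limitations. They require smooth paths and a full-rank diffusion tensor. Equation (15) compares paths with uniformly bounded derivatives, and does not by itself prove convergence of the most probable tube among all paths. Finally, for $R\gg\theta^{2/3}$ the bound (8) controls the exponent but not the prefactor, and we do not claim that its power $3/2$ is optimal.

## Appendix A: Short-time bounds

**Lemma 1.** *Let $\tau=\delta/\rho$, so that $\tau\le\sqrt R$. For $\tau\le t-s\le2\tau$,*

$$
K(s,y;t,y')=d_B(y)\,d_B(y')\,e^{O(\rho)}.\tag{A1}
$$

*If $|g|+k\le C\rho^2$ with $k\ge0$, the normalized Dirichlet ground state of $-D:\nabla^2-g\cdot y+k|y|^2$ equals $d_B\,e^{O(\rho)}$.*

*Proof.* Use the variables $\rho y$ and $\rho^2t/\delta$. The domain becomes a ball of radius $\rho\ge1$, and the elapsed time lies in $[\rho,2\rho]$. Since $\delta\le\rho\sqrt R$ and $h\le\rho^2$, Eq. (12) becomes uniformly parabolic, with bounded coefficients and bounded derivatives. The boundary has curvature at most one. The classical local estimates [19] therefore hold with uniform constants, both for the equation and for its adjoint.

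The Gaussian upper bound shows that the kernel is at most $e^{C\rho}$ once the elapsed time exceeds $1/2$. The boundary gradient estimate, applied in each variable, then supplies a factor $\min(1,\rho\,d_B)$ at each end.

For the lower bound, the kernel is at least $c$ between points near the center, after a time of order one. A chain of $O(\rho)$ parabolic Harnack inequalities in each variable extends this to all points at distance at least $1/2$ from the boundary, at a cost $e^{-C\rho}$. Hopf's boundary barrier gives the factors $\min(1,\rho\,d_B)$. Powers of $\rho$ are absorbed in $e^{O(\rho)}$, which proves Eq. (A1).

The same proof applies to the kernel $K'$ of the time-independent operator in the second claim. Its lowest eigenvalue is $O(\rho^2)$, so its ground state satisfies

$$
\Phi(y)=e^{O(\rho)}\int_B K'(0,y;\tau,y')\,\Phi(y')\,dy'=d_B(y)\,e^{O(\rho)}\langle d_B,\Phi\rangle .
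$$

Normalization gives $\langle d_B,\Phi\rangle=e^{O(\rho)}$. ∎

## Appendix B: Narrow tubes, $h\le h_0$

Here $\delta\le\sqrt{h_0R}$, so $\epsilon$ is small when $R_0$ is small. Since $R^2\le\delta$, we also have $\epsilon^2\le4\delta$.

### 1. Approximate solutions

The construction is an adiabatic expansion as in Refs. [3,8], taken about $\mathcal H=-D(\varphi,t):\nabla^2-hF\cdot y$. Treating $R,\delta,h$ as independent parameters, we Taylor expand

$$
\delta\partial_t+\mathcal A_t=-\mathcal H+\sum_{(l,m)\ne(0,0)}R^l\delta^m\mathcal A_{lm}.
$$

In particular $\mathcal A_{10}=T_1$, $\mathcal A_{20}=T_2$ and $\mathcal A_{01}=\partial_t+b|_{R=0}\cdot\nabla$. Starting from $U_{00}=\psi_t$ and $\mu_{00}=\Lambda$, solve

$$
(\mathcal H-\Lambda)U_{lm}=\sum_{(l',m')\ne(0,0)}(\mathcal A_{l'm'}+\mu_{l'm'})\,U_{l-l',m-m'},\tag{B1}
$$

with zero boundary values and $U_{lm}\perp\psi_t$. Terms with a negative index are zero. The number $\mu_{lm}$ is fixed by requiring the right-hand side to be orthogonal to $\psi_t$.

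The ground state is simple and $(t,h)$ ranges over a compact set, so all solutions are smooth on $\bar B$ and in the parameters. Let $U$ and $\mu$ be the sums of $R^l\delta^mU_{lm}$ and $R^l\delta^m\mu_{lm}$ over $l+m\le n$. With $\mathcal P=\delta\partial_t+\mathcal A_t+\mu$, we have

$$
|\mathcal PU|\le C\epsilon^{n+1},\qquad U=\psi_t\,(1+O(\epsilon)).
$$

The second estimate uses $\psi_t\asymp d_B$ and $|U_{lm}|\le Cd_B$. The same construction for the adjoint $-\delta\partial_t+\mathcal A_t^*$ gives $U^\dagger=\psi_t\,(1+O(\epsilon))$.

### 2. Comparison with exact solutions

Let $w\perp\psi_t$ be the Dirichlet solution of $(\mathcal H-\Lambda)w=1-\langle\psi_t,1\rangle\psi_t$. Then $|w|\le C\psi_t$ and

$$
\mathcal Pw=-1+\langle\psi_t,1\rangle\psi_t+O(\epsilon).
$$

Define

$$
U^\pm=(U\pm C_1\epsilon^{n+1}w)\exp\big[\pm C_2\epsilon^{n+1}(t_f-t)/\delta\big].
$$

Choose $C_1$ large, then $C_2$ large, then $R_0$ small. The term $-1$ in $\mathcal Pw$ absorbs the residual $\mathcal PU$, and the exponential absorbs the term proportional to $\psi_t$. Thus $\pm\mathcal PU^\pm\le0$.

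Let $u$ solve Eq. (12) with $u(t_f)=U(t_f)$. The maximum principle and $\epsilon^{n+1}/\delta\le4\epsilon^{n-1}$ give

$$
u(0,y)=U(0,y)\exp\Big[-\delta^{-1}\int_0^{t_f}\mu\,dt+O(\epsilon^{n-1})\Big].\tag{B2}
$$

Likewise, the exact adjoint solution $u^\dagger$ with $u^\dagger(0)=U^\dagger(0)$ satisfies

$$
u^\dagger(t_f,y')=\text{const}\times U^\dagger(t_f,y')\,e^{O(\epsilon^{n-1})}.\tag{B3}
$$

### 3. Loss of memory

The function $K(s,y;t,y')\,u(t,y')/u(s,y)$ is a Markov transition density. Divide $[0,t_f]$ into steps whose lengths lie in $[\tau,2\tau]$. There are at least $c/\delta$ steps.

By Lemma 1, each one-step density lies between two constant multiples of the probability density proportional to $d_B\,u(t,\cdot)$. By Doeblin's argument, the laws started from any two points differ by $O(e^{-c/\delta})$ in total variation before the last step. After the last step, the ratio of their densities is $1+O(e^{-c/\delta})$.

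Average the second starting point with the weight $u(0)u^\dagger(0)/\langle u,u^\dagger\rangle$. Since $\langle u,u^\dagger\rangle$ is independent of time, this gives

$$
K(0,y;t_f,y')=\frac{u(0,y)\,u^\dagger(t_f,y')}{\langle u,u^\dagger\rangle_{t_f}}\big[1+O(e^{-c/\delta})\big].
$$

Together with Eqs. (B2) and (B3), this proves Theorem 2.

### 4. The lowest orders

Take $n=2$. The solvability conditions give

$$
\mu_{01}=\tfrac12\nabla\cdot b|_{R=0}=\Gamma,\qquad \mu_{10}=-\langle\psi_t,T_1\psi_t\rangle,\qquad \mu_{20}=-\langle\psi_t,T_2\psi_t+T_1U_{10}\rangle .
$$

At $h=0$, parity gives $\mu_{10}=0$, and Eq. (5) gives $\mu_{20}=Q$. By smoothness, $\mu_{10}=O(h)$ and $\mu_{20}=Q+O(h)$. Since $Rh/\delta=\delta$ and $\theta h=R\delta$,

$$
\frac\mu\delta=\frac\Lambda\delta+\Gamma+\frac R\delta\mu_{10}+\theta\mu_{20}+R\mu_{11}+\delta\mu_{02}=\frac\Lambda\delta+\Gamma+\theta Q+O(R+\delta).
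$$

Substituting this into Eqs. (13) and (11) proves Eq. (9). ∎

## Appendix C: The confined Stark operator

Let $D$ range over a compact set of positive definite matrices. For $k\ge0$, put $V=k|y|^2-g\cdot y$ and $M=1+k+|g|$. Let $\lambda$, $\Phi$ and $\gamma$ be the ground-state energy, normalized ground state and spectral gap of $-D:\nabla^2+V$ on $B$.

**Lemma 2.** *Equation (17) holds. Moreover, $\gamma\ge cM^{1/2}$ and $\|\nabla^2\Phi\|\le CM^{2/3}$.*

We use two published facts.

- The density $\Phi^2$ is log-concave. More precisely, it is $e^{-c\sqrt k|y|^2}$ times a log-concave function, so its Poincaré constant is at most $C/\sqrt k$ (Brascamp and Lieb [20]).
- The Poincaré constant of a log-concave density is at most $C\langle|y-y_*|\rangle^2$ for any point $y_*$, where $\langle\cdot\rangle$ denotes the mean (Kannan, Lovász and Simonovits [21], with Cheeger's inequality).

By the ground-state transformation, $\gamma$ is the best constant in

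$$
\gamma\,\mathrm{Var}_{\Phi^2}(\ell)\le\int_B\Phi^2\,\nabla\ell\cdot D\nabla\ell\,dy .\tag{C1}
$$

*Proof of Lemma 2.* Let $e=g/|g|$, $D_e=e\cdot De$ and $\nu=De/D_e$. Use the coordinates $y=e+w-s\nu$ with $w\perp e$, so that $s=1-e\cdot y$. The ball is then $|w-s\nu|^2<2s$, which implies

$$
\{2|w|^2\le s<c,\ s>0\}\subset B\subset\{s>c|w|^2\}.
$$

The kinetic energy density is $D_e(\partial_s\chi)^2$ plus a bounded nonnegative quadratic form in $\nabla_w\chi$.

For $\sigma>0$, the lowest Dirichlet eigenvalue of $-D_e\partial_s^2+\sigma s$ on the half-line is $\lambda_\sigma=z_1(D_e\sigma^2)^{1/3}$. Applying this on each line of fixed $w$ gives, for every normalized $\chi\in H_0^1(B)$,

$$
\int(\nabla\chi\cdot D\nabla\chi+\sigma s\chi^2)\ge\lambda_\sigma+c\sigma\int|w|^2\chi^2 .\tag{C2}
$$

For large $\sigma$, take as trial function the product of a smooth bump in $|w|\le\sigma^{-1/4}$ and the Airy ground state on $s>2\sigma^{-1/2}$. Cut it off before $s=c$, which causes only exponentially small changes. For this function the left side of Eq. (C2) is $\lambda_\sigma+O(\sigma^{1/2})$, and $\int|y-e|^2\chi^2\le C\sigma^{-1/2}$. Taking $\sigma=|g|$ proves Eq. (17), which is trivial for bounded $g$.

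We turn to the gap. The two quoted facts give $\gamma\ge c\sqrt{1+k}$, which suffices unless $|g|$ is large and $|g|\ge4k$. In that case put $\sigma=|g|-2k$, so that $\sigma\asymp M$ and

$$
V=\sigma s+k|y-e|^2+\text{const}.
$$

The trial function shows that the ground-state energy, without the constant, is at most $\lambda_\sigma+C\sigma^{1/2}$. Under the density $\Phi^2$ we thus have $\langle s\rangle\le C\sigma^{-1/3}$, and Eq. (C2) gives $\langle|w|^2\rangle\le C\sigma^{-1/2}$. Hence $\langle|y-e|\rangle\le C\sigma^{-1/4}$, and the second fact gives $\gamma\ge c\sigma^{1/2}$.

Finally, put $\lambda'=\lambda-\min_{\bar B}V$. A trial function on a ball of radius $\frac12M^{-1/3}$ next to the minimum of $V$ shows that $\lambda'\le CM^{2/3}$. The kinetic energy of $\Phi$ is at most $\lambda'$. Multiplying the eigenvalue equation by $(\lambda-V)\Phi$ and integrating by parts, we find

$$
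\|D:\nabla^2\Phi\|^2=\int(\lambda-V)\,\nabla\Phi\cdot D\nabla\Phi+k\operatorname{tr}D\le\lambda'^2+Ck .
$$

The Dirichlet $H^2$ estimate on $B$ completes the proof. ∎

## Appendix D: Wide tubes, $h\ge1$

Here $\rho=\sqrt h=R^{3/2}/\theta$ and $\sqrt R\le\delta\le\rho$. The terms $\Gamma$ and $\theta Q$ are bounded, and $\psi_t=d_B\,e^{O(\rho)}$ by Lemma 1. To prove Eq. (8) it therefore suffices to show that

$$
K(0,y;t_f,y')=d_B(y)\,d_B(y')\exp\Big[-\frac1\delta\int_0^{t_f}\Lambda(D,hF)\,dt+O(\rho)\Big].\tag{D1}
$$

Put $v(t,\cdot)=K(t,\cdot\,;t_f,y')$, $t_1=\tau$ and $t_2=t_f-\tau$. Lemma 1 gives

$$
v(t_2,y)=d_B(y)\,d_B(y')\,e^{O(\rho)},\qquad v(0,y)=d_B(y)\,e^{O(\rho)}\langle d_B,v(t_1)\rangle .\tag{D2}
$$

Since $|\Lambda|\le Ch$, the two end intervals contribute only $O(\tau h/\delta)=O(\rho)$ to the integral term in Eq. (D1).

With $\tilde D=D(\varphi+Ry,t)$, write

$$
\mathcal A_tv=\nabla\cdot(\tilde D\nabla v)+\beta\cdot\nabla v+(hF\cdot y+\delta^2q)\,v .
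$$

Here $\beta=\delta b-\nabla\cdot\tilde D$ obeys $|\beta|+|\nabla\cdot\beta|\le C\delta$. Define the energy

$$
E_t[\chi]=\int(\nabla\chi\cdot\tilde D\nabla\chi-hF\cdot y\,\chi^2).
$$

### 1. Upper bound

We have $\tilde D\ge(1-CR)D$ and $Rh=\delta^2$. Hence $E_t[\chi]\ge\Lambda-C\delta^2$ for every normalized $\chi\in H_0^1(B)$. Multiplying Eq. (12) by $v$ and integrating by parts gives

$$
-\delta\,\partial_t\ln\|v\|\le-\Lambda+C(\delta+\delta^2).
$$

Integrate over $[t_1,t_2]$, and use Eq. (D2) together with $\langle d_B,v\rangle\le C\|v\|$. Since $1+\delta\le2\rho$, this proves the upper bound in Eq. (D1).

### 2. Lower bound

We follow a weighted mean of $\ln v$, an idea due to Nash that also underlies the Donsker–Varadhan formula [22]. The natural weight $\psi_t^2$ can move abruptly across the tube when $F$ passes through zero, so we regularize it. Let $\Phi_t$ be the ground state of App. C with

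$$
D=D(\varphi(t),t),\qquad g=hF(t),\qquad k=h\sqrt R .
$$

Its eigenvalue is at most $\Lambda+k$, and its kinetic energy is $O(h)$. Therefore

$$
E_t[\Phi_t]\le\Lambda+k+C\delta^2.\tag{D3}
$$

Set $\ell=\ln(v/\Phi)$ and $J(t)=\int\Phi^2\ell$. By Hopf's lemma, $\ell$ is smooth up to the boundary for $t\in[t_1,t_2]$. Using Eq. (12) and $\int\Phi\dot\Phi=0$, and integrating by parts, we obtain the identity

$$
\begin{aligned}
-\delta\dot J={}&-E_t[\Phi]+\int\Phi^2\,\nabla\ell\cdot\tilde D\nabla\ell+\int\Phi^2\,\beta\cdot\nabla\ell\\
&+\int\Phi^2\big(\delta^2q-\tfrac12\nabla\cdot\beta\big)-2\delta\int\Phi\dot\Phi\,\ell .
\end{aligned}
$$

In the last integral we may subtract the mean of $\ell$. Equation (C1) then bounds that integral by $C\gamma^{-1/2}\|\dot\Phi\|\,\|\Phi\nabla\ell\|$. Completing the square in $\|\Phi\nabla\ell\|$ and using Eq. (D3), we find

$$
-\dot J\ge-\frac\Lambda\delta-\frac k\delta-C\Big(1+\delta+\delta\,\frac{\|\dot\Phi\|^2}{\gamma}\Big).\tag{D4}
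$$

It remains to bound the last term. Differentiating the eigenvalue equation shows that $\gamma\|\dot\Phi\|$ is at most the norm of the component of $(\dot D:\nabla^2+h\dot F\cdot y)\Phi$ orthogonal to $\Phi$. Here dots denote total derivatives along the path. By Eq. (C1), the variance of $y$ is at most $C/\gamma$. Lemma 2 and $M\ge h(\sqrt R+|F|)$ then give

$$
\frac{\|\dot\Phi\|^2}{\gamma}\le C\Big(\frac{M^{4/3}}{\gamma^3}+\frac{h^2|\dot F|^2}{\gamma^4}\Big)\le C\Big(1+\frac{|\dot F|^2}{R+|F|^2}\Big).
$$

For each component of $F$, an integration by parts yields

$$
\int_0^{t_f}\frac{\dot F_i^2\,dt}{R+F_i^2}=\frac1{\sqrt R}\int_0^{t_f}\dot F_i\,\frac{d}{dt}\arctan\frac{F_i}{\sqrt R}\,dt\le\frac C{\sqrt R},
$$

because $\dot F_i$, $\ddot F_i$ and the arctangent are bounded. This holds whatever the zeros of $F$.

Both $k/\delta$ and $\delta/\sqrt R$ equal $\rho$. Integrating Eq. (D4) therefore gives

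$$
J(t_1)\ge J(t_2)-\frac1\delta\int_{t_1}^{t_2}\Lambda\,dt-C\rho .
$$

By Lemma 1, $\Phi=d_B\,e^{O(\rho)}$. Equation (D2) then gives $J(t_2)=\ln d_B(y')+O(\rho)$, and Jensen's inequality gives

$$
\langle d_B,v(t_1)\rangle\ge e^{-C\rho}\int\Phi^2e^{\ell}\ge e^{J(t_1)-C\rho}.
$$

Substituting into Eq. (D2) proves the lower bound in Eq. (D1), and completes the proof of Theorem 1. ∎
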